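\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Gr{\mathbb G}
\def\cN{\mathcal N}\def\cH{\mathcal H}\def\cO{\mathcal O}\def\cF{\mathcal F}
\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cX{\mathcal X}\def\cE{\mathcal E}
\def\bv{\mathbf v}\def\bw{\mathbf w}\def\bJ{\mathbf J}\def\bB{\mathbf B}
\def\bG{\mathbf G}\def\bP{\mathbf P}\def\hv{\hat{\mathbf v}}
\def\eps{\varepsilon}\def\dd{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

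\title{Bifurcation to chaos in the stochastic Swift--Hohenberg equation:\\ Lyapunov spectrum and amplitude equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Swift--Hohenberg equation with additive space-time white noise is a gradient system in thermal equilibrium, and the noise is commonly expected to destroy its bifurcation. We construct planar domains, arbitrarily close to a square, on which the bifurcation becomes a transition to chaos instead. Arbitrarily close to the threshold the top asymptotic Lyapunov exponent changes sign, any prescribed number of exponents becomes positive, and no two solutions driven by the same noise synchronize.

The proof rests on two general results. For a kernel of any dimension, the critical part of the Lyapunov spectrum converges to that of the amplitude equation. Moreover, every nearly radial quartic form arises in the amplitude equation of a planar domain.
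\end{abstract}

\section{Introduction}

This work concerns the long-time stability of the Swift--Hohenberg equation
\begin{equation}\label{SH}
\dd u=[-(1+\Delta)^2u+\nu u-u^3]\,\dd t+\sigma\,\dd W
\end{equation}
on a bounded domain $D$. Here $\Delta$ is the Neumann Laplacian and $\dd W$ is space-time white noise. We suppose that $\cN=\ker(1+\Delta)$ has dimension $n\ge1$, so that for $\sigma=0$ patterns bifurcate from zero at $\nu=0$.

What is left of this bifurcation for $\sigma>0$? The usual answer goes back to Crauel and Flandoli~\cite{CF}: the top Lyapunov exponent stays negative, and solutions driven by the same noise merge. For this reason Bl\"omker and Neam\c tu~\cite{BN} looked for the bifurcation in finite-time exponents, which they estimated for $n=1$ through the amplitude equation. They named two difficult problems: the sign of the asymptotic exponents, and kernels of higher dimension. We treat both, and find that the usual answer can fail.

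Let $\lambda_1(\nu,\sigma)\ge\lambda_2(\nu,\sigma)\ge\dots$ be the asymptotic Lyapunov exponents of \eqref{SH} for its unique invariant measure. Let $\Lambda_1(\alpha)\ge\dots\ge\Lambda_n(\alpha)$ be those of the amplitude equation
\begin{equation}\label{AE}
\dd b=[\alpha b-P_cb^3]\,\dd t+\dd W_c ,\qquad b\in\cN,
\end{equation}
where $P_c$ is the orthogonal projection onto $\cN$ and $W_c=P_cW$.

\paragraph{Main Results.} The first two results are general. The last two describe the bifurcation on a planar domain $D_k$, which we construct for each $k\ge1$ by slightly deforming one side of a square. They involve constants $0<\alpha_0<\alpha_1$ depending on $D_k$. The constant $\alpha_2>\alpha_1$ is arbitrary, and $\sigma$ is sufficiently small.

\begin{itemize}
\item[I.] {\em Reduction of the Lyapunov spectrum.} For every $n$ and every $j\le n$,
\[
\lambda_j(\alpha\sigma,\sigma)/\sigma\to\Lambda_j(\alpha)\qquad\text{as }\sigma\to0,
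\]
locally uniformly in $\alpha\in\R$ (Theorem~\ref{thm:red}). This holds on boxes and on smooth domains of dimension at most three.

\item[II.] {\em Realization of amplitude equations.} For every $n$, each quartic form on $\R^n$ close to $|x|^4$ equals $\int_Db^4$ on $\cN$ for some planar domain, up to an isometry and a positive factor (Theorem~\ref{thm:real}).

\item[III.] {\em Stability, $\nu\le\alpha_0\sigma$.} On $D_k$ we have $\lambda_1<0$ (Theorem~\ref{thm:main}).

\item[IV.] {\em Chaos, $\alpha_1\sigma\le\nu\le\alpha_2\sigma$.} On $D_k$ we have $\lambda_1\ge\dots\ge\lambda_k\ge c\sigma>0$. Any two distinct solutions driven by the same noise keep an average distance of at least $c\sqrt\sigma$, which is the order of the pattern itself (Theorem~\ref{thm:main}).
\end{itemize}

\begin{remark}
In IV.\ the operator, the nonlinearity and the noise are the standard ones, and only the domain is chosen. The deterministic equation is a gradient flow and the stochastic one is reversible. The domain has to be special, since $\Lambda_1<0$ whenever $n=1$, see Section~\ref{sec:ex}. For $D_1$ we use $n=220$, which is surely not optimal.
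\end{remark}

\subsection{Known results}

\paragraph{Lyapunov exponents.}
Synchronization by additive noise is known for the pitchfork normal form~\cite{CF}, for the Allen--Cahn equation~\cite{CCLR}, and close to a bifurcation for equations of higher order~\cite{BBY}. Finite-time exponents still detect the bifurcation~\cite{CDLR,BEN,BN}. Gess and Tsatsoulis~\cite{GT} proved negativity of the top exponent for gradient systems of SPDEs with small noise and nondegenerate or spherical minima. Flandoli, Gess and Scheutzow~\cite{FGS} treated large classes of gradient SDEs and asked whether all of them are weakly asymptotically stable.

Positive exponents are known for non-gradient SDEs, such as the Hopf normal form with shear~\cite{CE} and Euler-like systems~\cite{BBPS}. Closer to our mechanism are isotropic Brownian flows of gradient type, which are unstable in high dimension by Le Jan~\cite{LJ} and Raimond~\cite{Ra}, and the reflected Brownian motions of Burdzy, Chen and Pal~\cite{BCP}. Vorkastner~\cite{Vo} gives an example with degenerate noise. We know of no earlier positive exponent for \eqref{SH}.

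In infinite dimensions a tangent vector may escape to high frequencies, so that even $\lambda_1>-\infty$ needs a proof. The idea that noise prevents this by feeding the low modes is due to Hairer and Rosati~\cite{HR} and to Hairer, Punshon-Smith, Rosati and Yi~\cite{HPRY}; see also \cite{LLL,PR}. We implement it differently, using that the linearization is an entire function of the path of the solution. This handles volumes as easily as vectors, and the loss is only a power of $\log(1/\sigma)$.

\paragraph{Amplitude equations.}
Solutions and invariant measures were approximated in \cite{BH}, and finite-time exponents in \cite{BN}. Blessing Neam\c tu and Bl\"omker~\cite{BB} recently proved convergence of the laws of stationary finite-time exponents, also for $n>1$. There the slow time horizon is fixed. Such estimates lead at most to upper bounds on asymptotic exponents, whereas IV.\ needs lower bounds.

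Our chaotic amplitude equation has a sphere of minima, on which it approximates one of Raimond's flows. The reduction to the sphere uses the limit map of the gradient flow, as in Katzenberger~\cite{Ka}. Result II.\ combines Colin de Verdi\`ere's transversality method for multiple eigenvalues~\cite{CdV} with Hilbert's representation of $|x|^4$ as a sum of fourth powers, see~\cite{Re}.

\paragraph{Possible Extensions.}
We do not know the least $n$ which permits chaos, or whether chaos occurs on an interval far from the threshold. We also make no claim about the limit $\sigma\to0$ with $\nu$ fixed.

\paragraph{Structure of the manuscript.}
Section~\ref{sec:set} contains the setting and a priori bounds, and Section~\ref{sec:small} the main probabilistic estimate. Section~\ref{sec:AE} treats amplitude equations. Result I.\ is proved in Section~\ref{sec:red}, and II.--IV.\ in Section~\ref{sec:main}. Section~\ref{sec:ex} gives examples.

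\section{Setting and Assumptions}\label{sec:set}

Let $\cH=L^2(D)$ with norm $\|\cdot\|$, let $W$ be a cylindrical Wiener process on $\cH$ for a filtration $(\cF_t)$, and let $P_s=1-P_c$.

\begin{assumption}[Domain]\label{ass}
$D\subset\R^d$, $d\le3$, is a bounded connected Lipschitz domain, and $n\ge1$. Every $\phi\in\cN\setminus\{0\}$ extends smoothly to $\R^d$ and has no zero of infinite order in $\bar D$.
\end{assumption}

\begin{remark}\label{rem:ass}
The last condition holds for boxes and for smooth domains. It also holds for planar domains which are smooth except for right angles between straight segments. Indeed, at such a corner two even reflections extend $\phi$ analytically. At a smooth boundary point, even reflection in normal coordinates gives an elliptic equation with Lipschitz coefficients, which has the strong unique continuation property~\cite{AKS}.
\end{remark}

Let $-\Delta e_i=\mu_ie_i$ with $(e_i)$ orthonormal. For all sufficiently small $\gamma>0$, and for $\mu\ge1\ge\delta>0$,
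\begin{gather}
\|f\|_{C^\gamma}\le C\|(1-\Delta)f\|,\qquad
\|f\|_\infty\le C\|f\|^{c}\|f\|_{C^\gamma}^{1-c},\label{hol}\\
\sum_{\mu_i\le\mu}e_i(y)^2\le C\mu^{d/2},\qquad
\|e^{\delta\Delta}f-f\|_\infty\le C\delta^{\gamma/2}\|f\|_{C^\gamma}.\label{heat}
\end{gather}
The first line consists of the De Giorgi--Nash estimate~\cite{Ni} and interpolation. The second follows from the Gaussian upper bound for the Neumann heat kernel~\cite{Da}.

Put $\sigma=\eps^2\le1$, $\nu=\alpha\eps^2$ and $u(t)=\eps U(\eps^2t)$. With a rescaled Wiener process, \eqref{SH} becomes
\begin{equation}\label{slow}
\dd U=[-BU+\alpha U-U^3]\,\dd t+\dd W,\qquad B=\eps^{-2}(1+\Delta)^2 .
\end{equation}
The spectrum of $B$ lies in $\{0\}\cup[\beta_0\eps^{-2},\infty)$, where $\beta_0=\min_{\mu_i\ne1}(1-\mu_i)^2$.

\begin{definition}
Throughout, $\alpha$ ranges over a bounded set. Constants $c,C>0$ do not depend on $\eps$, $\alpha$, time or the initial data. We write $\cO(1)$ for a random variable all of whose moments are bounded by such constants.
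\end{definition}

\subsection{Solutions and a priori bounds}

By monotonicity, \eqref{slow} has a pathwise unique global solution for each initial value in $\cH$, as in \cite[Section 2.1]{BN}. It has a unique invariant measure, which is therefore ergodic. Existence follows from the next lemma, and uniqueness from the strong Feller property and irreducibility, which are standard for white noise~\cite{DZ}.

\begin{lemma}\label{lem:apr}
There is $\gamma\in(0,\frac12)$ such that for every solution of \eqref{slow} and every $t\ge2$,
\[
\|U\|_{C^\gamma([t,t+1]\times\bar D)}=\cO(1),\qquad \|P_sU(t)\|=\eps\,\cO(1).
\]
\end{lemma}

\begin{proof}
Let $Z=\sum Z_ie_i$ be the stationary solution of $\dd Z=-(1+B)Z\,\dd t+\dd W$. The $Z_i$ are independent, $\E Z_i^2\le C(1+\mu_i)^{-2}$, and $\E|Z_i(s)-Z_i(s')|^2\le|s-s'|$. Splitting the sum at $\mu_i=\mu$ and using \eqref{hol} and \eqref{heat} gives
\[
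\E|Z(s,y)-Z(s',y')|^2\le C\mu^{-1/2}+C\mu^C(|s-s'|+|y-y'|^{c}).
\]
Optimizing in $\mu$ and applying Kolmogorov's criterion gives the first claim for $Z$. The second holds for $Z$ since $\E\|P_sZ\|^2\le C\eps^2$.

Let $\zeta=1+\sup_{[t-2,t+1]}\|Z\|_\infty=\cO(1)$. The difference $Y=U-Z$ solves
\[
\partial_tY=-(1+B)Y-Y^3+\mathcal R,\qquad |\mathcal R|\le C\zeta(Y^2+\zeta^2).
\]
Set $\cE=\frac12\|(1+B)^{1/2}Y\|^2+\frac14\int Y^4$. Testing with $Y$ and with $\partial_tY$ yields
\[
\partial_t\|Y\|^2+4\cE\le C\zeta^4,\qquad
\partial_t\cE+\tfrac12\|\partial_tY\|^2\le C\zeta^2(\cE+\zeta^4).
\]
Since $\cE\ge c\|Y\|^4$, the first inequality gives $\|Y(t-1)\|^2\le C\zeta^2$ for any value of $Y(t-2)$. It then gives $\int_{t-1}^{t+1}\cE\le C\zeta^4$. Starting from a time in $[t-1,t]$ at which $\cE\le C\zeta^4$, the second inequality gives
\[
\sup_{[t,t+1]}\cE+\int_t^{t+1}\|\partial_tY\|^2\le C\zeta^6 .
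\]
Both claims for $Y$ follow from \eqref{hol} and $\|P_sY\|^2\le C\eps^2\cE$.
\end{proof}

\subsection{Lyapunov exponents}

For a path $X$ with values in $C(\bar D)$, let $J^X(t,s)$ be the solution operator of
\begin{equation}\label{lin}
\partial_tv=-Bv+(\alpha-3X^2)v .
\end{equation}
We omit the superscript when $X$ is the solution $U$. For real $X$ and $t>s$ this operator is compact, with norm at most $e^{\alpha(t-s)}$.

Fix $k\ge1$. Bold letters refer to the exterior power $\bigwedge^k\cH$, whose norm is $|\cdot|$. Thus $\bJ=\bigwedge^kJ$, and a wedge product $\bv=v_1\wedge\dots\wedge v_k$ of solutions solves
\begin{equation}\label{wedge}
\partial_t\bv=(-\bB+\bG)\bv .
\end{equation}
Here $\bB$ and $\bG$ are the sums of the actions of $B$ and of $\alpha-3U^2$ on the $k$ factors. The kernel of $\bB$ is $\bigwedge^k\cN$, the rest of its spectrum lies in $[\beta_0\eps^{-2},\infty)$, and $\|\bG\|\le C(1+\|U\|_\infty^2)$.

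\begin{definition}
For the stationary solution $U$, the subadditive ergodic theorem gives a deterministic limit $S_k=\lim_{t\to\infty}t^{-1}\log\|\bJ(t,0)\|\in[-\infty,\infty)$. The Lyapunov exponents of \eqref{SH} are defined by $\lambda_1+\dots+\lambda_k=\eps^2S_k$. The exponents of an SDE are defined from its linearization in the same way, without the factor $\eps^2$.
\end{definition}

The next lemma is the classical estimate for Dirichlet quotients~\cite{BT}.

\begin{lemma}\label{lem:Q}
Let $\bB$ be any self-adjoint operator with spectrum in $\{0\}\cup[\beta,\infty)$, $\beta>0$, and let $\|\bG(t)\|$ be locally bounded. Let $\bv$ solve \eqref{wedge} with $\bv(0)\ne0$ in the form domain of $\bB$. Then $\bv$ never vanishes, and $\hv=\bv/|\bv|$ and $Q=|\bB^{1/2}\hv|^2$ satisfy
\begin{gather}
\partial_t\log|\bv|=-Q+\langle\bG\hv,\hv\rangle,\qquad
\partial_tQ\le\|\bG\|^2-(\beta Q-Q^2)^+,\label{Q1}\\
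Q(t+1)\le\log\frac{|\bv(t)|}{|\bv(t+1)|}+\int_t^{t+1}(\|\bG\|+\|\bG\|^2)\,\dd s.\label{Q2}
\end{gather}
\end{lemma}

\begin{proof}
Put $\bw=(\bB-Q)\hv$. As long as $\bv\neq0$ we have $\partial_tQ=-2|\bw|^2+2\langle\bw,\bG\hv\rangle\le\|\bG\|^2-|\bw|^2$, and $|\bw|^2=|\bB\hv|^2-Q^2\ge\beta Q-Q^2$. This proves \eqref{Q1}, which keeps $\log|\bv|$ finite. Finally, $Q(t+1)\le\int_t^{t+1}(Q+\|\bG\|^2)$, which gives \eqref{Q2}.
\end{proof}

\section{Small Values of Analytic Functionals}\label{sec:small}

We show that an entire functional which is not small at one regular path is unlikely to be very small at the solution. We begin with a standard estimate of Cartan type.

\begin{lemma}\label{lem:cartan}
Let $L\ge1\ge r>0$. Let $f$ be entire, with $|f|\le e^L$ on $\{|z-1|\le4\}$ and $|f(1)|\ge e^{-L}$. Then $|f|\ge e^{-5L}(r/3)^{3L}$ on $[0,1]$, outside a set of measure at most $6Lr$.
\end{lemma}

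\begin{proof}
By Jensen's formula, $f$ has at most $3L$ zeros $z_i$ in the disc $|z-1|<2$. Let $\mathsf b$ be their Blaschke product for this disc. The function $L-\log|f/\mathsf b|$ is harmonic, nonnegative, and at most $2L$ at the centre. By Harnack's inequality it is at most $6L$ on $[0,1]$. On this interval each factor of $\mathsf b$ has modulus at least $|z-z_i|/3$. Now remove the points within distance $r$ of a zero.
\end{proof}

Besides \eqref{slow} we consider, for fixed $a>0$ and $\eps\in(0,1]$, the SDE
\begin{equation}\label{sde}
\dd x=[\alpha x-aP_cx^3]\,\dd t+\eps\,\dd W_c,\qquad x\in\cN.
\end{equation}
For $a=\eps=1$ this is \eqref{AE}. Its drift is $-\nabla V$ with $V(x)=\frac a4\int_Dx^4-\frac\alpha2\|x\|^2$. The invariant density is proportional to $e^{-2V/\eps^2}$ and has moments bounded uniformly in $\eps$. Hence the stationary solution also satisfies the H\"older bound of Lemma~\ref{lem:apr}.

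In the next proposition, $U$ is either a solution of \eqref{slow} started at or before time $-2$, or the stationary solution of \eqref{sde}. Let $\cX$ be the complexification of $L^2(0,1;C(\bar D))$. In the case of \eqref{sde} we restrict it to $\cN$-valued paths. H\"older norms are taken on $[0,1]\times\bar D$.

\begin{proposition}\label{prop:small}
Let $F:\cX\to\mathbb C$ be a random entire function, determined by $\cF_0$ and $U|_{[1,\infty)}$, with
\[
|F(X)|\le\exp\big(C(1+\|X\|_\cX^2)\big).
\]
Let a number $K\ge3/\eps$ and a real path $X_*$ be $\cF_0$-measurable, with $\|X_*\|_\cX\le C$ and $\|X_*\|_{C^\gamma}\le K$. Then
\[
\log\frac1{|F(U)|}\le C\log^2K+\cO(1)\qquad\text{on the event }\{|F(X_*)|\ge1/K\}.
\]
\end{proposition}

\begin{proof}
Let $\Omega_0=\{\|U\|^2_{C^\gamma}\le\log K\}$ and
$\Gamma=\{|F(X_*)|\ge1/K,\ |F(U)|<\exp(-C_1\log^2K)\}$.
We show that, for a sufficiently large constant $C_1$,
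\begin{equation}\label{goal}
\P(\Gamma)^2\le e\,\big(\P(\Omega_0^c)+\E K^{-1}\big).
\end{equation}
This suffices. Indeed, the hypotheses remain true if $K$ is replaced by $Ke^r$ with $r\ge1$. The right-hand side of \eqref{goal} is then at most $C_pr^{-p}$ for every $p$, and $\log^2(Ke^r)\le2\log^2K+2r^2$.

\paragraph{1st step:} An adapted shift towards $X_*$. For $\delta=K^{-C_2}$ define
\[
h(t)=\min\Big\{1,\frac{1-t}\delta\Big\}\,\frac1\delta\int_{(t-\delta)^+}^te^{\delta\Delta}(X_*-U)(s)\,\dd s\quad\text{for }t\le1,
\]
and $h(t)=0$ for $t\ge1$. This process is adapted and $h(0)=0$. On $\Omega_0$ we have, by \eqref{heat},
\begin{gather*}
\|h\|^2_\cX\le C\log K,\qquad \|U+h-X_*\|_\cX\le CK\delta^{\gamma/2},\\
\sup_t\big(\|h\|_\infty+\|\partial_th\|+\|Bh\|\big)\le CK^3\delta^{-2}.
\end{gather*}
By Cauchy's estimate, $F$ is $C$-Lipschitz on the unit ball around $X_*$. We can therefore fix $C_2$ so that $|F(U+h)-F(X_*)|\le1/(2K)$ on $\Omega_0$.

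\paragraph{2nd step:} Small shifts are cheap. Let $\theta_0=K^{-C_3}$ and $\theta\in[0,1]$. The process $U+\theta\theta_0h$ solves the same equation as $U$, with $\dd W$ replaced by $\dd W+\eta\,\dd t$ for an adapted process $\eta$. For \eqref{slow},
\[
\eta=\theta\theta_0(\partial_t+B-\alpha)h+(U+\theta\theta_0h)^3-U^3 .
\]
For \eqref{sde} one takes the analogous expression divided by $\eps$. Fix $C_3$ so large that $\int_0^1\|\eta\|^2<1$ on $\Omega_0$.

Switch $\eta$ off when $\int_0^t\|\eta\|^2$ reaches one. Let $U_\theta$ be the solution from $U(0)$ with the resulting shifted noise, and let $\Gamma_\theta$ be the event $\Gamma$ with $U_\theta$ in place of $U$. The Girsanov density has second moment at most $e$ and leaves $\P$ unchanged on $\cF_0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{girs}
\P(\Gamma)^2\le e\,\P(\Gamma_\theta).
\end{equation}

\paragraph{3rd step:} Averaging over $\theta$. On $\Omega_0$ we have $U_\theta=U+\theta\theta_0h$. This path agrees with $U$ after time one, so it determines the same $F$. If in addition $|F(X_*)|\ge1/K$, then $f(z)=F(U+zh)$ satisfies the hypotheses of Lemma~\ref{lem:cartan} with $L=C\log K$. Take $r=\theta_0/(6LK)$ there. For large $C_1$ we obtain $|f(\theta\theta_0)|\ge\exp(-C_1\log^2K)$, except for a set of $\theta$ of measure at most $1/K$. Integrating \eqref{girs} over $\theta$ proves \eqref{goal}.
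\end{proof}

\section{Lyapunov Exponents of Amplitude Equations}\label{sec:AE}

In this section $x$ is the stationary solution of \eqref{sde}. The operators $J^X$ and $\bJ^X$ refer to its linearization
\[
\partial_tv=(\alpha-3a\mathsf T_X)v,\qquad \mathsf T_bv:=P_c(b^2v),\qquad v\in\cN .
\]
Let $k\le n$, and let $\bG_c(b)$ be the operator induced by $\alpha-3a\mathsf T_b$ on $\bigwedge^k\cN$. Let $\Gr$ be the compact manifold of wedge products of $k$ orthonormal vectors in $\cN$. The pair $(x,\hv)$ is a diffusion on $\cN\times\Gr$, and we write $\cL$ for its generator.

\subsection{A Furstenberg--Khasminskii formula}

\begin{lemma}\label{lem:trans}
Let $\bv\in\Gr$ be $\cF_0$-measurable. Then, uniformly in $T\ge1$,
\[
\log|\bJ(T,0)\bv|\ge\log\|\bJ(T,1)\|-C\log^2(3/\eps)-\cO(1).
\]
\end{lemma}

\begin{proof}
We first show that the operators $\mathsf T_b$, $b\in\cN$, generate the Lie algebra $\mathfrak{gl}(\cN)$. Let $\varphi(y)\in\cN$ represent evaluation at $y\in D$, so that $\mathsf T_b=\int_Db^2\,\varphi\otimes\varphi$. If a symmetric operator $S$ is orthogonal to all $\mathsf T_b$, then the function $\langle S\varphi,\varphi\rangle$ is orthogonal to all squares $b^2$. It is itself a linear combination of such squares, so it vanishes. Thus every $\varphi(y)\otimes\varphi(y)$ lies in the span of the $\mathsf T_b$.

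By analyticity, the vectors $\varphi(y)$ with $y$ in any small ball span $\cN$. So we can choose among them a basis of pairwise non-orthogonal vectors. For two of its elements $p,q$,
\begin{align*}
[p\otimes p,q\otimes q]&=\langle p,q\rangle(p\otimes q-q\otimes p),\\
[p\otimes p,p\otimes q-q\otimes p]&=\|p\|^2(p\otimes q+q\otimes p)-2\langle p,q\rangle\,p\otimes p .
\end{align*}
Hence the Lie algebra contains all $p\otimes q$, and it equals $\mathfrak{gl}(\cN)$.

Now let $\bv,\bw\in\Gr$, and suppose that $\langle\bJ^X(1,0)\bv,\bw\rangle=0$ for all smooth real paths $X$. Then the same holds for step paths. Therefore $\langle(\bigwedge^kg)\bv,\bw\rangle=0$ for all products $g$ of operators $e^{-t_i\mathsf T_{b_i}}$ with $t_i\ge0$, and by analyticity with $t_i\in\R$. These products form the group $GL^+(\cN)$, which acts transitively on $k$-planes. This is a contradiction. By compactness of $\Gr\times\Gr$ there are thus finitely many smooth paths $X_i$ with
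\[
\max_i|\langle\bJ^{X_i}(1,0)\bv,\bw\rangle|\ge c\qquad\text{for all }\bv,\bw\in\Gr.
\]

Let $\bw$ be the wedge product of the $k$ leading right singular vectors of $J(T,1)$. It is determined by $x|_{[1,T]}$, and
\[
|\bJ(T,0)\bv|\ge\|\bJ(T,1)\|\,|F(x)|,\qquad F(X):=\langle\bJ^X(1,0)\bv,\bw\rangle .
\]
By the Dyson series, $F$ is entire and has the growth required in Proposition~\ref{prop:small}. Apply that proposition to each $X_*=X_i$, with $K=C/\eps$.
\end{proof}

\begin{corollary}\label{cor:FK}
For every invariant probability measure $\varrho$ of $(x,\hv)$, the sum of the $k$ leading Lyapunov exponents of \eqref{sde} equals $\int\langle\bG_c(x)\bv,\bv\rangle\,\dd\varrho$.
\end{corollary}

\begin{proof}
Start the process in $\varrho$. The integral equals $T^{-1}\E\log|\bJ(T,0)\bv|$ for each $T$. Bound this from below by Lemma~\ref{lem:trans} and from above by $T^{-1}\E\log\|\bJ(T,0)\|$, and let $T\to\infty$.
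\end{proof}

\subsection{A quartic potential with positive exponents}

Let $E_m$ be the space of symmetric tensors $x=(x_{ijl})_{0\le i,j,l\le m}$, with $|x|^2=\sum x_{ijl}^2$. Its dimension is $\binom{m+3}3$. View $x$ as a matrix with row index $i$ and column index $(j,l)$, and let $R(x)$ be the sum of the squares of its $2\times2$ minors. This quartic form is invariant under $O(m+1)$. It vanishes exactly on the multiples of the tensors $s^{\otimes3}$, $s\in S^m$.

\begin{theorem}\label{thm:AE}
Suppose that an isometry identifies $\cN$ with $E_m$ in such a way that
\begin{equation}\label{form}
\int_Dx^4=c_0\big(|x|^4+\delta R(x)\big)\qquad\text{for some }c_0,\delta>0.
\end{equation}
Then $\alpha\Lambda_j(\alpha)\to c_0(m-8j)/6$ as $\alpha\to\infty$, for $1\le j\le m$.
\end{theorem}

\begin{proof}
The substitution $b(t)=\sqrt{\alpha/c_0}\,x(\alpha t)$ turns \eqref{AE} into
\[
\dd x=-\nabla V(x)\,\dd t+\eps\,\dd W_c,\qquad V=\tfrac14(|x|^2-1)^2+\tfrac\delta4R,\qquad\eps=\sqrt{c_0}/\alpha .
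\]
This is of the form \eqref{sde}, with a drift independent of $\eps$. Its exponents are $\Lambda_j(\alpha)/\alpha$. Let $\Sigma_k$ be the sum of the first $k\le m$ of them. We have to show that
\begin{equation}\label{rk}
\eps^{-2}\Sigma_k\to r_k:=\sum_{j=1}^k\frac{m-8j}6=k\Big(\frac m6-\frac{2(k+1)}3\Big).
\end{equation}

\paragraph{1st step:} The manifold of minima. The potential vanishes exactly on the embedded sphere $\cM=\{s^{\otimes3}:s\in S^m\}$. By symmetry it suffices to compute its Hessian when $s$ is the basis vector with index $0$. The linear parts of the minors of $s^{\otimes3}+\xi$ include all entries $\xi_{ijl}$ with at least two nonzero indices. The linear part of $|x|^2-1$ is $2\xi_{000}$. The remaining entries $\xi_{i00}$ parametrize the tangent space. So the Hessian is nonnegative, and its kernel is exactly the tangent space of $\cM$.

For $x$ near $\cM$ define $\pi(x)\in S^m$ by requiring that the gradient flow from $x$ converges to $\pi(x)^{\otimes3}$. The limit map of a compact, normally attracting manifold of equilibria of a smooth flow is of class $C^r$ near the manifold for every $r$, see \cite[Theorem 9.1]{Fe}. The map $\pi$ is equivariant and $D\pi\,\nabla V=0$. Differentiating this identity and using It\^o's formula, we find for a solution $v$ of the linearization that $y=D\pi(x)v$ satisfies
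\begin{equation}\label{y}
\dd y=\tfrac12\eps^2D(\Delta\pi)(x)v\,\dd t+\eps\,D^2\pi(x)(v,\dd W_c).
\end{equation}
Here $\Delta$ is the Laplacian of $E_m$.

\paragraph{2nd step:} The growth rate on $\cM$. Let $\mathcal K\subset\cN\times\Gr$ be the compact set of pairs with $x\in\cM$ and $\bv\in\bigwedge^kT_x\cM$. By \eqref{y}, near $\mathcal K$ the drift of $\log|(\bigwedge^kD\pi(x))\bv|$ equals $\eps^2\Psi(x,\hv)$, where $\Psi$ is continuous and independent of $\eps$. We claim that $\Psi=r_k$ on $\mathcal K$.

At $x=s^{\otimes3}$ we have $D\pi\,\nabla^2V=0$, so $D\pi$ vanishes on the normal space. Therefore
\[
D\pi(s^{\otimes3})\xi=\xi(s,s,\cdot)-\xi(s,s,s)s .
\]
Let $\xi$ be a standard Gaussian vector in $E_m$. In any orthonormal basis its entries are independent up to symmetry. An entry has variance $1$, $\frac13$ or $\frac16$ according as it has one, two or three distinct indices. By equivariance, $\Delta\pi(s^{\otimes3})$ is parallel to $s$. Since $|\pi|=1$, we get $\langle\Delta\pi,s\rangle=-\E|D\pi\,\xi|^2=-m/3$.

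For a tangent vector $v$ we may differentiate these formulas along $\cM$. With $y=D\pi\,v$, this gives $\frac12D(\Delta\pi)v=-\frac m6y$ and
\[
D^2\pi(v,\xi)=A_\xi y:=2\xi(s,y,\cdot)-3\xi(s,s,y)s-\xi(s,s,s)y .
\]
We may assume that $y_1,\dots,y_k$ are orthonormal. Complete them to an orthonormal basis $y_1,\dots,y_m$ of $s^\perp$. The matrix $\langle A_\xi y_i,y_j\rangle$ is symmetric. Its diagonal entries have variance $\frac73$ and its other entries have variance $\frac23$. The variance of $\langle A_\xi y_i,s\rangle$ is $\frac13$.

For a matrix $Y$ with orthonormal columns, the part of $\frac12\log\det((Y+Z)^\top(Y+Z))$ which is quadratic in $Z$ equals $\frac12|(1-YY^\top)Z|^2-\frac12\tr[(Y^\top Z)^2]$. Hence, on $\mathcal K$,
\[
\Psi=-\frac{km}6+\frac k2\Big(\frac13+\frac{2(m-k)}3\Big)-\frac k2\Big(\frac73+\frac{2(k-1)}3\Big)=r_k .
\]

\paragraph{3rd step:} Concentration near $\mathcal K$. Let $\varrho$ be an invariant measure of $(x,\hv)$, which exists since $\Gr$ is compact. Start the process in $\varrho$ and put $T=1/\eps$. Call an event negligible if its probability is $O(\eps^p)$ for all $p$.

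Fix a small $\rho>0$. Up to a negligible event, $x(0)$ lies in any given neighbourhood of $\cM$. Until $x$ leaves a fixed neighbourhood of $\cM$, It\^o's formula bounds both $V(x(t))-V(x(0))$ and $|\pi(x(t))-\pi(x(0))|$ on $[0,T]$. The bound is $C\eps$ plus the modulus of a martingale with quadratic variation at most $C\eps$. So, up to a negligible event, $x$ stays within distance $\rho$ of one point $x_*\in\cM$ during $[0,T]$.

In that case Lemma~\ref{lem:Q} applies, with $\bB$ induced by $\nabla^2V(x_*)$ and with $\|\bG\|\le\theta:=C\rho$. For small $\rho$, \eqref{Q1} shows that the sets $\{Q\le\theta\}$ and $\{Q\le5\theta\}$ are forward invariant. Starting at time one in $\ker\bB=\bigwedge^kT_{x_*}\cM$, we infer that $\|\bJ(T,1)\|\ge e^{-2\theta T}$.

If our process has $Q(T)>5\theta$, then $Q>5\theta$ on all of $[0,T]$, and so $|\bJ(T,0)\bv(0)|\le e^{-4\theta T}$. This is negligible by Lemma~\ref{lem:trans}. Otherwise $(x(T),\hv(T))$, which has law $\varrho$, lies within $C\sqrt\rho$ of $\mathcal K$. Thus the complement of any fixed neighbourhood of $\mathcal K$ has negligible $\varrho$-measure.

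\paragraph{4th step:} Conclusion. Take $f\in C_c^2(\cN\times\Gr)$ equal to $\log|(\bigwedge^kD\pi(x))\bv|$ near $\mathcal K$. By Corollary~\ref{cor:FK} and invariance,
\[
\Sigma_k=\int\big(\langle\bG_c(x)\bv,\bv\rangle+\cL f\big)\,\dd\varrho .
\]
The integrand equals $\eps^2\Psi$ near $\mathcal K$ and is bounded by $C(1+|x|^2)$ everywhere. Now \eqref{rk} follows from the previous two steps.
\end{proof}

\section{Approximation of the Lyapunov Spectrum via Amplitude Equations}\label{sec:red}

We return to the SPDE and fix $k\le n$. A volume with Dirichlet quotient $Q$ could a priori shrink by a factor $e^{-Q}$ in unit time. The noise makes the loss much smaller.

\begin{lemma}\label{lem:reg}
Let $U$ solve \eqref{slow} and let $t\ge2$. Let $v_1,\dots,v_k\in D(\Delta)$ be orthonormal and $\cF_t$-measurable. Put $\bv=v_1\wedge\dots\wedge v_k$ and $Q=|\bB^{1/2}\bv|^2=\sum\|B^{1/2}v_i\|^2$. Then
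\[
\log\frac1{|\bJ(t+1,t)\bv|}\le C\log^2(Q+3/\eps)+\cO(1).
\]
\end{lemma}

\begin{proof}
Shift time so that $t=0$, and put $K=Q+3/\eps$. Fix orthonormal $\phi_1,\dots,\phi_k\in\cN$ and let
\[
F(X)=\det\big(\langle J^X(1,0)v_i,\phi_j\rangle\big)_{i,j\le k}.
\]
This function is entire, $|F(X)|\le\exp(k|\alpha|+3k\|X\|_\cX^2)$, and $|F(U)|\le|\bJ(1,0)\bv|$. By Proposition~\ref{prop:small} it suffices to find a real path $X_*$ with
\begin{equation}\label{star}
\|X_*\|_\cX\le C,\qquad\|X_*\|_{C^\gamma}\le K^C,\qquad|F(X_*)|\ge K^{-C}.
\end{equation}
All choices below can be made from countable sets, and hence measurably.

\paragraph{1st step:} A point where two determinants are not small. On $D^k$ let $\mathsf v(y)=\det(v_i(y_l))$ and $\mathsf p(y)=\det(\phi_j(y_l))$. By Assumption~\ref{ass}, the map sending $\phi\in\cN$ to its Taylor series at a given point of $\bar D$ is injective. So is a tensor product of $k$ such maps. Hence $\mathsf p\in\cN^{\otimes k}$ has no zero of infinite order in $\bar D^k$. Near each point, some directional derivative of finite order is therefore bounded away from zero. The van der Corput sublevel estimate and compactness give $|\{|\mathsf p|\le r\}|\le Cr^c$.

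Next, $\int\mathsf v^2=k!$, and $\|\mathsf v\|_{C^\gamma}\le K^C$ by \eqref{hol}. So $|\mathsf v|\ge c$ on a set of measure at least $K^{-C}$. Consequently $|\mathsf v\mathsf p|\ge K^{-C}$ at some point $y^*\in D^k$. By H\"older continuity, $\mathsf v\mathsf p$ keeps its sign and half its size on a product of balls of radius $K^{-C}$ around the points $y_l^*$. Tent functions $0\le\chi_l\le1$ on these balls have Lipschitz constants at most $K^C$, and
\begin{equation}\label{tent}
\Big|\int_{D^k}\chi_1(y_1)\cdots\chi_k(y_k)\,\mathsf v\mathsf p\,\dd y\Big|\ge K^{-C}.
\end{equation}

\paragraph{2nd step:} A multiplier. For $g=\frac12+\sum\tau_l\chi_l$, Andr\'eief's identity reads
\[
\det\big(\langle gv_i,\phi_j\rangle\big)=\frac1{k!}\int_{D^k}g(y_1)\cdots g(y_k)\,\mathsf v\mathsf p\,\dd y .
\]
This is a polynomial in $\tau$ of degree at most $k$, and the coefficient of $\tau_1\cdots\tau_k$ is the integral in \eqref{tent}. So we can choose $|\tau_l|\le1/(4k)$ such that the determinant has modulus at least $K^{-C}$. Then $\frac14\le g\le\frac34$. The function $w=(-\frac13\log g)^{1/2}$ is bounded by $C$ and has Lipschitz constant at most $K^C$.

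\paragraph{3rd step:} A short pulse. Fix $\vartheta\in C_c^\infty(0,1)$ with $\int\vartheta^2=1$, and set $X_*(t)=s^{-1/2}\vartheta(t/s)\,w$ for $s\in(0,1)$. Then $\|X_*\|_\cX\le C$. Since $\alpha$ contributes only the factor $e^{k\alpha}$ to $F$, we may take $\alpha=0$.

We compare $v(t)=J^{X_*}(t,0)v_i$ with $z(t)=\exp(-3\int_0^tX_*^2)\,v_i$. By Duhamel's formula,
\[
v(t)-z(t)=(e^{-tB}-1)v_i-3\int_0^t(e^{-(t-r)B}-1)X_*^2z\,\dd r-3\int_0^te^{-(t-r)B}X_*^2(v-z)\,\dd r .
\]
We have $\|(e^{-tB}-1)f\|\le Ct^{1/4}\eps^{-1/2}\|f\|_{H^1}$, and the $H^1$-norms of $v_i$ and $w^2z$ are at most $K^C$. Since $z(s)=gv_i$, Gronwall's lemma gives $\|v(s)-gv_i\|\le K^Cs^{1/4}$. After time $s$ the pairings $\langle v,\phi_j\rangle$ are constant. Hence
\[
\big|F(X_*)-\det(\langle gv_i,\phi_j\rangle)\big|\le K^Cs^{1/4}.
\]
Taking for $s$ a sufficiently large power of $1/K$ proves \eqref{star}.
\end{proof}

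\begin{theorem}\label{thm:red}
Let Assumption~\ref{ass} hold. For $j\le n$ the function $\Lambda_j$ is continuous, and
\[
\lim_{\sigma\to0}\frac{\lambda_j(\alpha\sigma,\sigma)}\sigma=\Lambda_j(\alpha)
\]
locally uniformly in $\alpha\in\R$. Moreover, $\limsup_{\sigma\to0}\lambda_{n+1}(\alpha\sigma,\sigma)\le-\beta_0$.
\end{theorem}

\begin{proof}
We show that $S_k\to\Lambda_1(\alpha_*)+\dots+\Lambda_k(\alpha_*)$ for $k\le n$, along any sequence with $\eps\to0$ and $\alpha\to\alpha_*$. This implies both continuity and locally uniform convergence. It also implies the last claim, because $\bB\ge\beta_0\eps^{-2}$ on $\bigwedge^{n+1}\cH$ and thus $S_{n+1}\le-\beta_0\eps^{-2}+C$.

\paragraph{1st step:} The initial volume. Let $U$ be stationary. We use Ruelle's multiplicative ergodic theorem for compact operators~\cite{Ru}: almost surely, $T^{-1}\log|\bJ(T,0)\bv|\to S_k$ along the integers, for all $\bv$ outside a random proper closed subspace. A wedge product of $k$ independent nondegenerate Gaussian vectors in $D(\Delta)$ almost surely avoids any given proper closed subspace. By Fubini's theorem we can therefore fix a deterministic wedge product $\bv(0)$ of elements of $D(\Delta)$ whose growth rate is almost surely $S_k$. Define $\hv$ and $Q$ as in Lemma~\ref{lem:Q}.

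\paragraph{2nd step:} The Dirichlet quotient is small on average. By \eqref{Q2} and Lemmas~\ref{lem:apr} and~\ref{lem:reg},
\begin{equation}\label{rec}
Q(t+1)\le C\log^2(Q(t)+3/\eps)+\cO(1).
\end{equation}
Hence $\E Q(t+1)^2\le\frac12\E Q(t)^2+C\log^4(3/\eps)$. Together with $\partial_tQ\le\|\bG\|^2$, this shows that $\E Q(t)^2$ is bounded, with $\limsup_{t\to\infty}\E Q(t)^2\le C\log^4(3/\eps)$. Integrating \eqref{Q1} gives
\[
\beta_0\eps^{-2}\int_0^TQ\,\dd t\le Q(0)+\int_0^T(Q^2+\|\bG\|^2)\,\dd t .
\]
Therefore
\begin{equation}\label{Qsmall}
\limsup_{T\to\infty}\frac1T\int_0^T\E Q\,\dd t\le C\eps^2\log^4(3/\eps).
\end{equation}
By \eqref{Q1}, $T^{-1}\log|\bv(T)|$ is also bounded in $L^2(\P)$. So $S_k$ is finite and equals the limit of the expectations.

\paragraph{3rd step:} Passage to the limit. For each member of the sequence choose a large integer $T_\eps$, and let $\tau$ be an independent uniform time in $[0,T_\eps]$. By \eqref{Q1} and \eqref{Qsmall} we can arrange that $T_\eps\to\infty$, that $\E Q(\tau)\to0$, and that
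\begin{equation}\label{avg}
S_k+o(1)=\frac1{T_\eps}\E\log\frac{|\bv(T_\eps)|}{|\bv(0)|}=\E\langle\bG\hv,\hv\rangle(\tau)+o(1).
\end{equation}
Let $\bP=\bigwedge^kP_c$, $b=P_cU$ and $\bw=\bP\hv$. Then $\bw$ is a wedge product, and $|\hv-\bw|^2\le C\eps^2Q$. By Lemma~\ref{lem:apr} and \eqref{hol}, all moments of $\|U-b\|_\infty$ tend to zero. So the laws of $(b,\bw)(\tau)$ are tight, and every limit $\varrho$ is carried by $\cN\times\Gr$. Furthermore,
\[
\dd b=[\alpha b-P_cU^3]\,\dd t+\dd W_c,\qquad
\partial_t\bw=\bP\bG\hv+\big(Q-\langle\bG\hv,\hv\rangle\big)\bw .
\]
At time $\tau$, these drifts differ from $\alpha_*b-P_cb^3$ and $\bG_c(b)\bw-\langle\bG_c(b)\bw,\bw\rangle\bw$ by terms tending to zero in $L^1(\P)$. Here $\bG_c$ belongs to \eqref{AE} with parameter $\alpha_*$.

Apply It\^o's formula to a smooth compactly supported $f(b,\bw)$ and divide by $T_\eps$. In the limit we get $\int\cL f\,\dd\varrho=0$. By Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}, a probability measure with this property is invariant. By uniform integrability, the right-hand side of \eqref{avg} converges along the subsequence to $\int\langle\bG_c(b)\bw,\bw\rangle\,\dd\varrho$. By Corollary~\ref{cor:FK}, this equals $\Lambda_1(\alpha_*)+\dots+\Lambda_k(\alpha_*)$ for every limit $\varrho$.
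\end{proof}

\section{Proof of the Main Results}\label{sec:main}

\subsection{Domains with a prescribed amplitude equation}

For small $h\in C_c^\infty(0,\pi)$ let
\[
\Omega_h=\{y\in\R^2:\ 0<y_1<\pi,\ -h(y_1)<y_2<\pi\}.
\]

\begin{theorem}\label{thm:real}
For each $n$ there is a neighbourhood of $|x|^4$ in the space of quartic forms on $\R^n$ with the following property. For every $q$ in it there are a domain $D=\sqrt\mu\,\Omega_h$, a constant $c_0>0$ and a linear isometry $I$ from $\R^n$ onto $\cN$ such that
\[
\int_D(Ix)^4=c_0\,q(x).
\]
Here $\mu$ depends only on $n$, and $h$ can be taken arbitrarily small in $C^\infty$.
\end{theorem}

\begin{proof}
We start from a very large eigenspace of the square and select a subspace by moving the boundary.

\paragraph{1st step:} The square. Let $N$ be even and $\mu=13^{N-1}$. Factor $13=\varpi\bar\varpi$ with the Gaussian prime $\varpi=3+2i$. The equation $\kappa^2+\kappa'^2=\mu$ has exactly $N$ solutions $(\kappa_j,\kappa_j')$ in positive integers. They are the pairs $(|\mathrm{Re}\,z_l|,|\mathrm{Im}\,z_l|)$ and their transposes, where $z_l=13^l\varpi^{N-1-2l}$ and $0\le l<N/2$. We claim that
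\begin{equation}\label{sidon}
\sum c_j\kappa_j\ne0\qquad\text{for all integers $c_j$ with }0<\sum|c_j|\le4 .
\end{equation}
Such a relation would read $\sum\mathrm{Re}(\omega_lz_l)=0$, with Gaussian integers satisfying $|\mathrm{Re}\,\omega_l|+|\mathrm{Im}\,\omega_l|\le4$. Let $l$ be minimal with $\omega_l\ne0$. Multiply the relation by $2\cdot13^{-l}$ and reduce modulo $\bar\varpi$. This shows that $\bar\varpi$ divides $\omega_l$. But $|\omega_l|^2\in\{1,2,4,5,8,9,10,16\}$ is not divisible by $13$, which proves \eqref{sidon}.

The functions $\phi_j=\frac2\pi\cos(\kappa_jy_1)\cos(\kappa_j'y_2)$ form an orthonormal basis of the $\mu$-eigenspace of $\Omega_0$. By \eqref{sidon}, a product of four of them has integral zero unless the indices agree in pairs. We have $\pi^2\int\phi_j^4=\frac94$, and $\pi^2\int\phi_i^2\phi_j^2=1$ for $i\ne j$. Hence
\begin{equation}\label{square}
\pi^2\int_{\Omega_0}\Big(\sum b_j\phi_j\Big)^4=3|b|^4-\frac34\sum b_j^4,\qquad b\in\R^N.
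\end{equation}

\paragraph{2nd step:} Selecting a subspace. Let $h$ range over a finite-dimensional subspace of $C_c^\infty(0,\pi)$. Pull functions on $\Omega_h$ back to $\Omega_0$ by the map $y\mapsto(y_1,y_2-(1-y_2/\pi)h(y_1))$. The Dirichlet form and the $L^2$-product then depend analytically on $h$. For small $h$, the spectral subspace of the $N$ eigenvalues near $\mu$ therefore has an $L^2(\Omega_h)$-orthonormal basis $\phi_j^h$ which depends smoothly on $h$ in $H^1$, with $\phi^0_j=\phi_j$. In this basis, $-\Delta-\mu$ has the matrix
\[
S(h)_{ij}=\int_{\Omega_h}\big(\nabla\phi_i^h\cdot\nabla\phi_j^h-\mu\phi_i^h\phi_j^h\big),\qquad S(0)=0 .
\]
Since the $\phi_j$ are eigenfunctions, the variation of $\phi_j^h$ does not contribute to $DS(0)$. To compute it, we may thus replace $\phi_j^h$ by the entire function $\phi_j$. This gives $(DS(0)h)_{ij}=\int_0^\pi h\,\psi_{ij}\,\dd y_1$, where
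\[
\psi_{ij}=\frac2{\pi^2}\Big[(\kappa_i\kappa_j-\mu)\cos((\kappa_i-\kappa_j)y_1)-(\kappa_i\kappa_j+\mu)\cos((\kappa_i+\kappa_j)y_1)\Big].
\]
By \eqref{sidon}, the highest frequencies $\kappa_i+\kappa_j$ with $i\le j$ are distinct. So these functions are linearly independent. We can therefore choose the space of $h$ such that $DS(0)$ maps it bijectively onto the symmetric matrices. Then $S$ has a smooth local inverse.

For a subspace $E\subset\R^N$ and small $t>0$, put $h=S^{-1}(tP_{E^\perp})$, where $P_{E^\perp}$ is the orthogonal projection. The $\mu$-eigenspace of $\Omega_h$ is then exactly $\{\sum b_j\phi_j^h:b\in E\}$. The function $h$ depends continuously on $E$, and it tends to zero uniformly in $E$ as $t\to0$.

\paragraph{3rd step:} The choice of the subspace. The fourth powers $\langle\ell,x\rangle^4$ span the quartic forms on $\R^n$. Their average over $\ell\in S^{n-1}$ is a positive multiple of $|x|^4$. So $|x|^4$ is an interior point of the convex cone they generate, and it is a strictly positive combination of a finite spanning family. Hence there is a closed ball $\mathcal Q$ of some radius $r$ around $|x|^4$ on which
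\[
p(x)=\sum_{j\le N_0}\langle\ell_j(p),x\rangle^4,\qquad p\in\mathcal Q,
\]
with vectors $\ell_j(p)$ depending continuously on $p$.

Fix $\rho\in(0,1)$ so small that $H_p=1-\rho^2\sum\ell_j(p)\otimes\ell_j(p)$ is positive definite for all $p\in\mathcal Q$. For an integer $N_1$ and an even $N\ge N_0+nN_1$, define $\iota_p:\R^n\to\R^N$ as follows. The vector $\iota_px$ consists of the numbers $\rho\langle\ell_j(p),x\rangle$, then $N_1$ copies of $N_1^{-1/2}H_p^{1/2}x$, and then zeros. This is an isometric embedding, and uniformly on $\mathcal Q$,
\begin{equation}\label{iota}
\sum_j(\iota_px)_j^4=\rho^4p(x)+O(|x|^4/N_1).
\end{equation}

\paragraph{4th step:} Removing the error. Apply the second step to $E=\iota_p\R^n$, and define a quartic form $\tilde p$ by
\[
\pi^2\int_{\Omega_h}\Big(\sum_j(\iota_px)_j\phi_j^h\Big)^4=3|x|^4-\tfrac34\rho^4\tilde p(x).
\]
Since $H^1\subset L^4$, the map $p\mapsto\tilde p$ is continuous. Fix $N_1$ large and then take any sufficiently small $t$. By \eqref{square} and \eqref{iota}, $\tilde p$ lies within $r/2$ of $p$ for all $p\in\mathcal Q$.

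If $p_*$ lies within $r/2$ of $|x|^4$, then $p\mapsto p_*+p-\tilde p$ maps $\mathcal Q$ to itself. Brouwer's theorem gives a $p$ with $\tilde p=p_*$. So the forms we obtain fill a neighbourhood of $(3-\frac34\rho^4)|x|^4$ which does not depend on $t$. Dilating by $\sqrt\mu$ moves the eigenvalue to one and multiplies the form by $1/\mu$.
\end{proof}

\subsection{The transition to chaos}

\begin{theorem}\label{thm:main}
For every $k\ge1$ there are a planar domain $D_k=\sqrt\mu\,\Omega_h$, with $h$ as small as we please, and constants $0<\alpha_0<\alpha_1$ with the following property. For each $\alpha_2>\alpha_1$ there are $c,\sigma_0>0$ such that equation \eqref{SH} on $D_k$ satisfies, for $0<\sigma\le\sigma_0$:
\begin{itemize}
\item[(a)] If $\nu\le\alpha_0\sigma$, then $\lambda_1(\nu,\sigma)<0$.
\item[(b)] If $\alpha_1\sigma\le\nu\le\alpha_2\sigma$, then $\lambda_1(\nu,\sigma)\ge\dots\ge\lambda_k(\nu,\sigma)\ge c\sigma$.
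\item[(c)] In the range of {\rm(b)}, any two solutions with the same noise and distinct initial values in $\cH$ satisfy
\[
\liminf_{T\to\infty}\frac1T\int_0^T\E\|u(t)-\tilde u(t)\|\,\dd t\ge c\sqrt\sigma .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $m=8k+1$. For small $\delta>0$, Theorem~\ref{thm:real} provides a domain on which \eqref{form} holds. By Remark~\ref{rem:ass} it satisfies Assumption~\ref{ass}. Theorem~\ref{thm:AE} gives $\alpha\Lambda_k(\alpha)\to c_0/6$. Hence $\Lambda_k>0$ on some half-line $[\alpha_1,\infty)$, and Theorem~\ref{thm:red} yields (b).

By Corollary~\ref{cor:FK}, $\Lambda_1(0)$ is an average of $-3\int_Dx^2v^2$. This is negative for nonzero $x,v\in\cN$, by analyticity. By continuity, $\Lambda_1<0$ on some interval $[0,\alpha_0]$. Theorem~\ref{thm:red} now gives (a) for $\nu\ge0$. For $\nu<0$ we have $\lambda_1\le\nu$.

For (c) we repeat the proof of Theorem~\ref{thm:red} for the single vector $v=\tilde U-U$. It solves
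\[
\partial_tv=(-B+G)v,\qquad G=\alpha-3U^2-(2U+\tilde U)v\le\alpha .
\]
The potential $G$ is locally bounded for $t>0$, so $v$ never vanishes by Lemma~\ref{lem:Q}. We claim that its Dirichlet quotient satisfies \eqref{rec} for $t\ge3$. By Lemma~\ref{lem:reg},
\[
\|J(t+1,t)v(t)\|\ge e^{-\ell}\|v(t)\|,\qquad \ell=C\log^2(Q(t)+3/\eps)+\cO(1).
\]
By Duhamel's formula, \eqref{hol} and Lemma~\ref{lem:apr},
\[
\|v(t+1)-J(t+1,t)v(t)\|\le\xi\,\|v(t)\|^{1+c},\qquad\xi=\cO(1).
\]
If $\xi\|v(t)\|^c\le\frac12e^{-\ell}$, then $\|v(t+1)\|\ge\frac12e^{-\ell}\|v(t)\|$, and \eqref{Q2} gives \eqref{rec}. Otherwise $\log(1/\|v(t)\|)\le C\ell+\cO(1)$. Since $\|v(t-1)\|=\cO(1)$, inequality \eqref{Q2} on $[t-1,t]$ then gives $Q(t)\le C\ell+\cO(1)$. As $Q(t+1)\le Q(t)+\cO(1)$, we obtain \eqref{rec} again.

Suppose that (c) fails for all $c$ and $\sigma_0$. Then there is a sequence of pairs of solutions, with $\eps\to0$ and $\alpha\to\alpha_*\in[\alpha_1,\alpha_2]$, along which $\liminf_TT^{-1}\int_0^T\E\|v\|\,\dd t\to0$. For each pair, condition on an event in $\cF_3$ of probability at least $\frac12$ on which $Q(3)$ and $|\log\|v(3)\||$ are bounded. This at most doubles all moments. Take time $3$ as the new origin.

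Now \eqref{Qsmall} follows from \eqref{rec} as before. We can choose $T_\eps\to\infty$ such that
\[
\E Q(\tau)\to0,\qquad\E\|v(\tau)\|\to0,\qquad
\limsup\frac1{T_\eps}\E\log\frac{\|v(T_\eps)\|}{\|v(0)\|}\le0,
\]
where the last property uses $\|v(T_\eps)\|=\cO(1)$. By \eqref{hol} and Lemma~\ref{lem:apr}, the extra term $(2U+\tilde U)v$ in $G$, taken at time $\tau$, tends to zero in $L^1(\P;C(\bar D))$. So the third step of the proof of Theorem~\ref{thm:red} applies. It shows that $T_\eps^{-1}\E\log(\|v(T_\eps)\|/\|v(0)\|)\to\Lambda_1(\alpha_*)>0$, a contradiction.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Simple eigenvalues}
Let $n=1$, as for $D=(0,l\pi)$ with $l\in\mathbb N$. Integrating by parts against the density $e^{-2V}$ gives $\Lambda_1=-\E V''(b)=-2\E V'(b)^2<0$. By Theorem~\ref{thm:red}, $\lambda_1(\alpha\sigma,\sigma)<0$ for every $\alpha$ and all small $\sigma$. This is the setting of \cite{BN}, where only finite-time exponents change sign.

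\subsection{Discs}
Let $D$ be a disc, and let $\cN$ be spanned by $f(r)\cos l\theta$ and $f(r)\sin l\theta$ with $l\ge1$. Then $\int_Db^4=c_0\|b\|^4$ and $-\nabla^2V\le\alpha-c_0\|b\|^2$. The variable $s=\|b\|^2$ has the density $C_\alpha\exp(\alpha s-c_0s^2/2)$ on $(0,\infty)$. As for the radial potentials in \cite{FGS}, we get $\Lambda_1\le\E(\alpha-c_0s)=-C_\alpha<0$. So here too $\lambda_1(\alpha\sigma,\sigma)<0$ for every $\alpha$ and all small $\sigma$.

\subsection{Deformed squares}
The domain $D_1$ corresponds to $m=9$ and $n=220$. Theorems~\ref{thm:AE} and~\ref{thm:red} give
\[
\lim_{\alpha\to\infty}\ \lim_{\sigma\to0}\ \frac{\alpha}{\sigma}\,\lambda_j(\alpha\sigma,\sigma)=\frac{c_0(9-8j)}6,\qquad1\le j\le9 .
\]
In this regime there is exactly one positive exponent, of size about $c_0\sigma^2/(6\nu)$.

\end{document}
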